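\documentclass[twocolumn,amssymb,nobibnotes,aps,pra]{revtex4}
\usepackage{amsmath}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Effect of hyperfine branching on the heating of Bose condensates by photo-assisted collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a theoretical explanation of why blue-detuned light severely heats a rubidium condensate on the D2 line, for every pump polarization, but does not do so on the D1 line. The photo-assisted collision rates, which we obtain in closed form, are comparable in all these cases. The difference lies in the trapping of the emitted photon. On the D1 line we prove that its mean trapping time in an $F=1$ cloud of $^{87}$Rb is at most two natural lifetimes, whatever the density and optical depth. The estimate underlying the existing model of the superradiance asymmetry exceeds 1000. In coupled-dipole theory we also prove that the number of atoms ejected per photon grows at most logarithmically with the size of the cloud on an open transition, and that the trapping time grows at least linearly on a closed one.
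\end{abstract}

\maketitle

Matter-wave superradiance \cite{inouye} is strongly suppressed when the pump is tuned to the blue of the atomic resonance \cite{deng}. Kampel \textit{et al.} \cite{kampel} attributed this to photo-assisted collisions, which release resonant photons that are then trapped in the gas. In their model the threshold Rayleigh scattering rate rises from $R_0$ to
\begin{equation}
R_{\rm th}=R_0\left[1-\frac{\eta\,(1+f\bar n)}{b_0-1}\right]^{-1}.
\label{thr}
\end{equation}
Here $b_0$ is the effective axial optical depth, $\eta$ is the number of collisions per Rayleigh event, $f\le1$ is the fraction of collisions that yield a resonant photon, and $\bar n$ is the trapping time in natural lifetimes. For their experiment on the D1 line of $^{87}$Rb, diffusion theory \cite{holstein} gave $\bar n>1000$. They noted that the corresponding recoil heating was absent and suggested that polaritons are involved. Luo \textit{et al.} \cite{luo} then observed severe heating on the D2 line with three different polarizations. They proposed that the molecular potentials of the two lines might account for the contrast and called for a theory. We are not aware of a later resolution. In this paper we calculate $\eta$ and derive upper and lower bounds on the trapping, without a diffusion approximation. The bounds show that the deciding factor is whether the transition is closed.

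\vskip 5pt
We first consider the collision rate. We set $\hbar$, the natural linewidth $\Gamma$, and the optical wave number $k$ equal to one. In the quasistatic approximation \cite{burnett,hijmans}, a weak pump with Rabi frequency $\Omega$ and polarization $\boldsymbol\epsilon$ excites a pair at separation $\mathbf r$ at the rate
\[
2\pi(\Omega/2)^2\langle\psi|\delta(D-uV)|\psi\rangle,\qquad u=3/(4r^3).
\]
Here $|\psi\rangle=\boldsymbol\epsilon\cdot(\mathbf d_1^\dagger+\mathbf d_2^\dagger)|gg\rangle$, the lowering operators obey $\mathbf d^\dagger\cdot\mathbf d=1$ on the excited fine-structure level, and
\[
V=\sum_{ab}(\delta_{ab}-3\hat r_a\hat r_b)(d^\dagger_{1a}d_{2b}+{\rm H.c.}).
\]
The diagonal matrix $D$ contains the pump detunings from all hyperfine asymptotes of the pair. We take the pump to be blue of all of them, so that $\Delta\le D\le\kappa\Delta$ with $\Delta\gg1$. Hyperfine structure was omitted from the potentials of Ref.~\cite{kampel} and is usually treated numerically \cite{pampel}, but the sum over all potentials can be done exactly. For an ideal condensate of local density $n$ the result is
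\begin{equation}
\eta=\pi^2n\,c,\qquad c=\langle\chi|D^{1/2}\,\overline{|K|}\,D^{1/2}|\chi\rangle ,
\label{eta}
\end{equation}
where $K=D^{-1/2}VD^{-1/2}$, $|K|=(K^2)^{1/2}$, $\chi=D^{-1}\psi/\|D^{-1}\psi\|$, and the bar averages over $\hat{\mathbf r}$.

To derive Eq.~(\ref{eta}), let $y$ be a unit eigenvector of $K$ with eigenvalue $\mu>0$. Then $x=D^{-1/2}y$ is a null vector of $D-uV$ at $u=1/\mu$, and every resonance arises in this way. The corresponding eigenvalue crosses zero with slope $-\mu/\|x\|^2$, so it contributes $|x\rangle\langle x|\,\delta(u-1/\mu)/\mu$ to the delta function. Since $r^2|dr|=|du|/(4u^2)$,
\[
\int d^3r\,\delta(D-uV)=\pi D^{-1/2}\,\overline{K_+}\,D^{-1/2},
\]
where $K_+=(|K|+K)/2$, and $\overline K=0$ because $\overline V=0$. Multiplying the integrated rate by $n/2$ and dividing by the Rayleigh rate $R=(\Omega/2)^2\|D^{-1}\psi\|^2/2$ gives Eq.~(\ref{eta}). Ground-state correlations would multiply each resonance by the pair correlation function at its radius \cite{burnett}.

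The operator $D^{1/2}|K|D^{1/2}$ is the matrix geometric mean of $D$ and $VD^{-1}V$. This mean is monotone in both arguments \cite{kubo}, and therefore
\begin{equation}
\kappa^{-1/2}c_0\le c\le\kappa^{1/2}c_0,\qquad c_0=\langle\chi|\,\overline{|V|}\,|\chi\rangle .
\label{hf}
\end{equation}

\vskip 5pt
To evaluate $c_0$, let $M$ and $m$ be the electronic angular momenta of the excited and the ground-state atom along the molecular axis. The operator $V$ moves the excitation to the other atom and acts on these labels as
\[
B|M,m\rangle=\sum_q t_q\,C_{M-q,q}\,C_{m,q}\,|m+q,M-q\rangle ,
\]
with $t_0=-2$, $t_{\pm1}=1$, and $C_{m,q}=\langle\frac12m;1q|J',m+q\rangle$. Thus $|V|=|B|$, whichever atom is excited. Order each block of fixed $M+m\ge0$ by decreasing $M$. On the D2 line $B_2=1$ and
\[
B_1=\frac13\begin{pmatrix}0&\sqrt3\\ \sqrt3&-4\end{pmatrix},\qquad
B_0=\frac13\begin{pmatrix}1&-4\\-4&1\end{pmatrix}.
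\]
On the D1 line $B_1=-2/3$, and all four entries of $B_0$ equal $2/3$. The eigenvalues reproduce the known long-range potentials \cite{movre}.

After averaging over orientations, $|B|$ is a constant $\gamma_j$ on each multiplet of total electronic angular momentum $j$, equal to its mean diagonal element there. On the D2 line $|B_1|=(1-2B_1)/\sqrt7$, and the $j=2$ vectors in $B_1$ and $B_0$ are $(1,\sqrt3)/2$ and $(1,1)/\sqrt2$. On the D1 line the $j=1$ vector in $B_0$ is $(1,1)/\sqrt2$. We obtain
\begin{align}
{\rm D2}:\quad&\gamma_2=\frac{3+4/\sqrt7}{5},\quad\gamma_1=\frac{5+16/\sqrt7}{9},\nonumber\\
{\rm D1}:\quad&\gamma_1=8/9,\quad\gamma_0=0.
\label{gam}
\end{align}
Hence $0.90<c_0<1.23$ on the D2 line for every spin state and polarization. For $^{87}$Rb in $F=2$ at a detuning of 10 GHz, $\kappa=1.73$ and Eq.~(\ref{hf}) gives $0.68<c<1.62$.

For the state $|F,m_F\rangle=|2,2\rangle$ of Ref.~\cite{luo} and $\kappa\to1$, the weights of $j=2$ in $\chi$ are $1$, $3/4$, and $1/2$ for $\sigma^+$, $\pi$, and $\sigma^-$ light. These give $c=0.90$, $0.98$, and $1.06$, consistent with the comparable heating seen for all polarizations. For the state $|1,-1\rangle$ and the $\sigma^-$ D1 pump of Ref.~\cite{kampel}, the weight of $j=1$ is $5/8$ and $c_0=5/9$. In this limit the two lines differ by less than a factor of two in $c$.

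\vskip 5pt
A much larger difference appears in the fate of the emitted photon. Suppose that it has been absorbed by a cloud whose other atoms are all in one ground hyperfine level $F$, and call the empty level $\tilde F$. Let $P(t)$ be the probability that the cloud still holds the excitation, so that $\bar n=\int_0^\infty P\,dt$. Let $\beta$ be the smallest branching ratio into $\tilde F$ among the excited hyperfine levels of the line. Then, for every initial state of this kind,
\begin{equation}
P(t)\le e^{-\beta t},\qquad\bar n\le1/\beta .
\label{open}
\end{equation}
It is well known that branching shortens incoherent radiation trapping \cite{molisch}. Equation (\ref{open}) states that Bose enhancement, subradiance, polaritons, and localization cannot undo this.

We use the standard master equation for radiatively coupled atoms \cite{lehmberg}, with all Zeeman sublevels and quantized motion. We make the usual secular approximation for the ground hyperfine splitting, which exceeds $10^3\Gamma$ in $^{87}$Rb. Atoms then enter $\tilde F$ only by emitting a photon. Until a photon leaves, the state $\psi$ evolves under a Hermitian Hamiltonian plus $-iA/2$, where
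\begin{align*}
A&=\frac{3}{8\pi}\sum_{\alpha=F,\tilde F}\int d\hat{\mathbf k}\sum_{\boldsymbol\epsilon\perp\mathbf k}J_\alpha^\dagger J_\alpha,\\
J_\alpha&=\sum_je^{-i\mathbf k\cdot\mathbf r_j}\,\boldsymbol\epsilon^*\cdot\mathbf d_j^{(\alpha)},
\end{align*}
and $\mathbf d^{(\alpha)}$ is the part of $\mathbf d$ that ends in level $\alpha$. The Hermitian part contains the kinetic energy, the trap, collisions, and dipole-dipole exchange. It drops out of $\dot P=-\langle\psi|A|\psi\rangle$. In the $j$th term of $J_{\tilde F}\psi$, atom $j$ is the only atom in $\tilde F$. These terms are therefore orthogonal, whatever the positions and the exchange symmetry. Discarding the nonnegative $\alpha=F$ term and integrating over directions gives
\[
-\dot P\ge\sum_j\langle\psi|\mathbf d_j^{(\tilde F)\dagger}\cdot\mathbf d_j^{(\tilde F)}|\psi\rangle\ge\beta P .
\]
The last step holds because each operator in the sum is a rotational scalar whose eigenvalues on the excited levels are the branching ratios. This proves Eq.~(\ref{open}).

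On the D1 line $\mathbf d$ acts as the Pauli vector divided by $\sqrt3$. By the projection theorem, an excited level $F'$ decays to the ground level with the same quantum number with probability $4F'(F'+1)/[3(2I+1)^2]$, where $I$ is the nuclear spin. Taking the smaller of the two branching ratios into $\tilde F$, we find
\begin{equation}
\bar n\le\frac{3(2I+1)}{2I+1\pm2}\qquad{\rm for}\quad F=I\mp\tfrac12 .
\label{d1}
\end{equation}
Thus $\bar n<3$ for every alkali atom in its lower level. For $^{87}$Rb, $\bar n\le2$ in $F=1$ and $\bar n\le6$ in $F=2$. Reference \cite{kampel} included branching in $f$ but treated the later scattering as elastic, and its $\bar n$ exceeds the bound by a factor of more than 500. On the D2 line the level $F'=3$ cannot decay to $F=1$, so $\beta=0$ for the cloud of Ref.~\cite{luo}.

\vskip 5pt
In a dilute gas each lifetime of trapping makes one atom recoil. In a dense gas the excitation could disturb many atoms within one lifetime, so we next bound the damage directly. From here on we use the coupled-dipole model \cite{lehmberg,ruostekoski} of one circularly polarized two-level transition with unit dipole $\mathbf e$ and leak probability $\beta$. The D1 transition $|1,-1\rangle\to|2,-2\rangle$ has $\beta=1/2$, and the D2 transition $|2,2\rangle\to|3,3\rangle$ has $\beta=0$. The $N$ atoms start in a common orbital and do not move appreciably during the decay. Their positions are thus independent, with density $n(\mathbf r)\le\rho$, and $\E$ denotes the average over them. One atom, chosen at random, is excited. The amplitudes evolve with $U(t)=e^{-iHt}$, where $H_{jj}=-i/2$, $H_{ij}=(1-\beta)h(\mathbf r_i-\mathbf r_j)$, and
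\[
h=-\frac34e^{ir}\left[\frac{1-p}{r}+(1-3p)\left(\frac{i}{r^2}-\frac1{r^3}\right)\right]
\]
with $p=|\mathbf e\cdot\hat{\mathbf r}|^2\le1/2$. Now $A=i(H-H^\dagger)\ge\beta$, so $\|U\|\le e^{-\beta t/2}$. We characterize the cloud by
\[
b=\frac32\max_{\mathbf r}\int\frac{n(\mathbf r')\,d^3r'}{|\mathbf r-\mathbf r'|^2},
\]
the largest direction-averaged optical depth to the surface for the cross section $6\pi/k^2$. For $\beta>0$, the mean number of atoms ejected from the condensate obeys
\begin{align}
N_{\rm ej}\le{}&1+17\rho\nonumber\\
&+\frac{1-\beta}{\beta}\left(\sqrt{1.5\,b+31\rho}+5.4\,\rho\ln N\right).
\label{ej}
\end{align}

To prove this, write $A=W^\dagger W$, where $We_l$ is the state produced when atom $l$ decays and depends only on $\mathbf r_l$. Here $e_l$ is the basis vector with atom $l$ excited. If atom $i$ is excited initially, the final state of the light and the internal levels is the unit vector $\Psi_i=WU(t)e_i$, regarded as a function of the emission time $t$. Let primes denote the same quantities with an atom $j\ne i$ decoupled from the light. States with atom $j$ in the condensate are those that are independent of $\mathbf r_j$ and leave its internal level unchanged. The probability of ejecting atom $j$ is the mean squared distance from $\Psi_i$ to this subspace, which contains $\Psi_i'$. Counting the initial atom as lost, we have
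\begin{equation}
N_{\rm ej}\le1+\frac1N\sum_j\E X_j,\quad X_j=\sum_{i\ne j}\|\Psi_i-\Psi_i'\|^2 .
\label{X}
\end{equation}
Let $g_j$ be $H^\dagger e_j$ with its $j$th component removed. For $\psi=Ue_i$ and $\psi'=U'e_i$ the equations of motion give
\[
\frac{d}{dt}\langle\psi'|\psi\rangle=-\langle\psi'|A|\psi\rangle-i\langle\psi'|g_j\rangle\psi_j .
\]
Integration yields $1-\langle\Psi_i'|\Psi_i\rangle=i\int_0^\infty\langle\psi'|g_j\rangle\psi_j\,dt$. Twice its real part is $\|\Psi_i-\Psi_i'\|^2$. Summing over $i$ with the Cauchy-Schwarz inequality, we get
\begin{equation}
X_j\le2\int_0^\infty\|U'^\dagger g_j\|\,\|U^\dagger e_j\|\,dt\le\frac{2\|g_j\|}{\beta}.
\label{Xg}
\end{equation}
It remains to average $\|g_j\|$, using
\[
|h|^2=\frac9{16}\left[\frac{(1-p)^2}{r^2}+\frac{(3p-1)(1+p)}{r^4}+\frac{(1-3p)^2}{r^6}\right].
\]
The three numerators are at most $1$, $3/4$, and $1$, and their angular averages are $7/15$, $1/15$, and $1/5$. Neighbors with $r>1$ therefore contribute at most $3b/8+39\pi\rho/16$ to $\E\sum|h|^2$. Neighbors with $N^{-1/3}<r<1$ contribute at most $(4\pi/3)\sqrt{33/80}\,\rho\ln N$ to $\E\sum|h|$. A still closer neighbor occurs with probability at most $4\pi\rho/(3N)$, and in that event we use $X_j\le4N$. Inserting these estimates in Eqs.~(\ref{X}) and (\ref{Xg}) proves Eq.~(\ref{ej}).

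The condensate of Ref.~\cite{kampel} had $N=2.2\times10^5$ and Thomas-Fermi radii of 6 and 60 $\mu$m, so $\rho=0.123$ and $b=108$. Equation (\ref{ej}) gives $N_{\rm ej}<25$, with multiple scattering included to all orders. If the starting point is weighted by the local collision rate, whose peak is $7/4$ of its mean, the bound becomes 43.

\vskip 5pt
To compare open and closed transitions, we now enlarge the cloud at fixed shape and fixed, arbitrary peak density. Let it lie in a ball of radius $L\ge1$, so that $b\propto L$ and $N\propto L^3$. Below, $C$ denotes positive constants that depend only on the shape and on $\rho$. With $P(t)=\E\,\Tr\,U^\dagger U/N$, we will show that
\begin{gather}
e^{-\beta t}\left(1-C\sqrt{t/b}\right)\le P(t)\le e^{-\beta t},\label{two}\\
N_{\rm ej}\le C\beta^{-1}\ln N .\label{log}
\end{gather}
Integrating Eq.~(\ref{two}) over the times at which its left side is positive gives
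\begin{equation}
\lim_{b\to\infty}\bar n=\frac1\beta\quad(\beta>0),\qquad\bar n\ge\frac bC\quad(\beta=0).
\label{dich}
\end{equation}
Thus Eq.~(\ref{open}) is sharp in this model, whereas trapping on a closed transition grows without limit. Slow tails with lifetimes proportional to $b$ are known from experiments and simulations on dilute clouds \cite{guerin}, and the optical depth also controls the fastest many-body decay \cite{rusconi}. Equation (\ref{two}) applies to almost all of the excitation and holds at any density.

\vskip 5pt
Both results rest on the following estimate. If $\nu(w)$ is the number of singular values of $H$ larger than $w$, then
\begin{equation}
\E\,\nu(w)\le CN/w .
\label{count}
\end{equation}
This is trivial for $w<1$. For $w\ge1$ it suffices to write $H=Y_0+Y_1$ with
\begin{equation}
\E\,{\rm rank}\,Y_0\le CN/w,\qquad\E\,\Tr\,Y_1^\dagger Y_1\le CNw,
\label{split}
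\end{equation}
because $\nu(w)\le{\rm rank}\,Y_0+\Tr\,Y_1^\dagger Y_1/w^2$. We put the diagonal of $H$ in $Y_1$. Let $h_1$ be $h$ times a smooth radial cutoff that rises from 0 to 1 on $[1/2,1]$ and falls back to 0 on $[2L,3L]$, with a fixed profile on each interval. At the separations present in the cloud, $h-h_1$ vanishes for $r>1$ and is bounded by $C/r^3$. Its matrix entries with $r<w^{-1/3}$ number at most $CN/w$ on average, and go into $Y_0$. Its other entries have a mean sum of squares of at most $CNw$, and go into $Y_1$. If $w>L$, the whole matrix $h_1(\mathbf r_i-\mathbf r_j)$ also goes into $Y_1$, since $\int|h_1|^2d^3r\le CL$.

If $1\le w\le L$, we expand $h_1$ in plane waves in a cube of side $6L$, as is customary for Euclidean random matrices \cite{skipetrov}. Each wave $e^{i\mathbf q\cdot(\mathbf r_i-\mathbf r_j)}$ is a matrix of rank one. At most $CL^3/w$ waves have $|q-1|\le1/w$, and these go into $Y_0$. Call the sum of the other waves $h_2$. Counting lattice points in shells of doubling width gives
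\[
\sigma\equiv(6L)^{-3}\sum_{|q-1|>1/w}(1-q^2)^{-2}\le Cw .
\]
Since $(\nabla^2+1)h=0$ away from the origin, $(\nabla^2+1)h_1=\zeta_1+\zeta_2$ is confined to the two regions where the cutoff varies. In the inner region $|\zeta_1|\le C$. In the outer region $|\zeta_2|\le C/L^2$, so $\|\zeta_2\|_2^2\le C/L$. The Fourier coefficients of $h_2$ are those of $\zeta_1+\zeta_2$ divided by $1-q^2$. The Parseval identity and the Cauchy-Schwarz inequality then give
\begin{align*}
\int_{\rm cube}|h_2|^2d^3r&\le2\sigma\|\zeta_1\|_1^2+2w^2\|\zeta_2\|_2^2\le Cw,\\
|h_2(0)|^2&\le\sigma\|\zeta_1+\zeta_2\|_2^2\le Cw .
\end{align*}
Hence $\E\sum_{ij}|h_2(\mathbf r_i-\mathbf r_j)|^2\le CNw$, and this matrix also goes into $Y_1$. This establishes Eqs.~(\ref{split}) and (\ref{count}).

\vskip 5pt
To prove Eq.~(\ref{two}) it is enough to treat $\beta=0$, because a leak replaces $P(t)$ by $e^{-\beta t}P((1-\beta)t)$. We use the familiar fact that the cloud radiates into only about $L^2$ modes \cite{akkermans}. For $\beta=0$,
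\[
A_{ij}=\frac3{8\pi}\int d\hat{\mathbf k}\,(1-|\mathbf e\cdot\hat{\mathbf k}|^2)\,e^{i\hat{\mathbf k}\cdot(\mathbf r_i-\mathbf r_j)} .
\]
Replacing the angular weight by one and expanding in spherical harmonics gives $A\le A_0+A_1$. The positive matrices $A_0$ and $A_1$ collect the multipoles with $\ell<\ell_0=\lceil3L\rceil$ and with $\ell\ge\ell_0$, respectively. The rank of $A_0$ is at most $\ell_0^2$. For $\ell\ge\ell_0$ and $r\le L$, the spherical Bessel functions obey $|j_\ell(r)|\le L^\ell/(2\ell+1)!!\le2^{-\ell}$. Therefore
\[
\Tr A_1\le\frac{3N}{2}\sum_{\ell\ge\ell_0}(2\ell+1)4^{-\ell}\le C .
\]
Let $\Pi$ be the spectral projector for $H^\dagger H\le w^2$, which has rank $N-\nu(w)$. Since $U$ is a contraction that commutes with $H$, every unit vector $\psi$ in the range of $\Pi$ satisfies
\[
\langle U\psi|A|U\psi\rangle\le2\|U\psi\|\,\|UH\psi\|\le2w .
\]
The flux operator $\Phi=\Pi U^\dagger AU\Pi$ is thus at most $2w$ at all times. We take its trace separately over the range and the kernel of $\Pi U^\dagger A_0U\Pi$. The first part is at most $2w\ell_0^2$ and the second is at most $\Tr A_1$. Integrating the flux, we obtain
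\[
\Tr\,U^\dagger U\ge\Tr\,\Pi U^\dagger U\Pi\ge N-\nu(w)-(2w\ell_0^2+C)t .
\]
By Eq.~(\ref{count}), $P(t)\ge1-C/w-Cwt/b$ for $w\ge1$. The choice $w=\sqrt{b/t}$ proves Eq.~(\ref{two}) for $t\le b$. For $t>b$ it is trivial once $C\ge1$.

\vskip 5pt
To prove Eq.~(\ref{log}) we evaluate $X_j$ in the frequency domain. Let $G=(\omega-H)^{-1}$, so that $G^\dagger AG=GAG^\dagger=i(G-G^\dagger)$. Decoupling atom $j$ changes $G_{li}$ by $-G_{lj}G_{ji}/G_{jj}$. Moreover $\|WGe_j\|^2=2|{\rm Im}\,G_{jj}|$, and $A\ge\beta$ implies $\sum_i|G_{ji}|^2\le2|{\rm Im}\,G_{jj}|/\beta$. The Parseval identity gives
\begin{equation}
X_j\le\frac{2}{\pi\beta}\int_{-\infty}^\infty\sin^2\theta_j\,d\omega,\qquad\theta_j=|\arg(\omega G_{jj})| .
\label{phase}
\end{equation}
Because ${\rm Im}\,G_{jj}(z)<0$ for ${\rm Im}\,z\ge0$, the function $-\ln[zG_{jj}(z)]$ is analytic in the upper half plane. It is $O(1/z)$ at infinity, and its imaginary part on the real axis is $\theta_j\,{\rm sgn}\,\omega$. Its dispersion relation at $z=is$, $s>0$, reads
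\[
-\ln|Z_{jj}|=\frac1\pi\int\frac{|\omega|\,\theta_j\,d\omega}{\omega^2+s^2},\qquad Z=(1+iH/s)^{-1}.
\]
Now $(Z+Z^\dagger)/2=Z^\dagger(1+A/2s)Z\ge Z^\dagger Z$. Hadamard's inequality for this positive matrix yields $\prod_j|Z_{jj}|\ge|\det Z|^2$, and so
\begin{align*}
-\sum_j\ln|Z_{jj}|&\le\ln\det\left(1+\frac As+\frac{H^\dagger H}{s^2}\right)\\
&\le\frac{\Tr A}{s}+\int_0^\infty\frac{2w\,\nu(w)}{s^2+w^2}\,dw .
\end{align*}
Since $\Tr A=N$, Eq.~(\ref{count}) bounds the mean of the right side by $CN/s$. Using $\sin^2\theta_j\le\theta_j$, we conclude that each octave $s\le|\omega|\le2s$ contributes at most $C$ to the integral in Eq.~(\ref{phase}), after averaging over $j$ and the positions. The range $|\omega|\le1$ contributes at most 2, so $|\omega|\le N^4$ contributes at most $C\ln N$. If $\|H\|\le N^2$, the remaining frequencies contribute at most 8, because there $\sin\theta_j\le|\omega G_{jj}-1|\le2\|H\|/|\omega|$. By Eq.~(\ref{count}) the event $\|H\|>N^2$ has probability at most $C/N$, and on it we again use $X_j\le4N$. Equation (\ref{log}) now follows from Eq.~(\ref{X}).

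\vskip 5pt
These bounds determine when the mechanism of Eq.~(\ref{thr}) can affect superradiance. As the cloud grows, $\eta$ stays fixed and $b_0\propto b$. On an open transition the collisional term in Eq.~(\ref{thr}) vanishes as $1/b$. It still vanishes, at least as fast as $(\ln b)/b$, if $\bar n$ is replaced by $N_{\rm ej}$. On a closed transition it stays above $\eta f/C$, so the asymmetry survives in arbitrarily large clouds. For the D1 experiment of Ref.~\cite{kampel}, where $f\approx0.43$, the factor $1+f\bar n$ falls from more than 430 to less than 1.9. Even with 43 ejected atoms per photon it is below 20. This accounts for the lack of heating. It also means that the mechanism changes the D1 threshold by a few percent at most. The threefold increase measured in that experiment needs another explanation, which we have not identified.

The scope of these results should be noted. Equation (\ref{open}) describes the onset of scattering, before optical pumping has made the cloud opaque at the Raman-shifted frequency as well. Equations (\ref{ej}) and (\ref{two})--(\ref{dich}) are proved for stationary two-level atoms and omit scattering among Zeeman sublevels. On a closed transition we have bounded the trapping time from below. Its conversion into heating still relies on the usual rule of one recoil per lifetime, and the $b^2$ growth predicted by diffusion theory remains unproved.

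\vskip 5pt
In conclusion, photo-assisted collisions occur at comparable rates for the lines and polarizations used in Refs.~\cite{kampel,luo}, but radiation trapping amplifies them in proportion to the optical depth only on a closed transition. This reconciles the severe D2 heating with its absence on the D1 line. The explanation can be tested with a single $|2,2\rangle$ condensate and a far-detuned $\pi$-polarized pump. Moving the pump from the D2 to the D1 line changes $c$ only from $0.98$ to $0.89$, by Eq.~(\ref{gam}), while Eq.~(\ref{d1}) limits the trapping to six lifetimes. At equal Rayleigh rates the severe heating should then largely disappear.

\end{document}
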